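# The variance of the CMB temperature gradient: exact mask-sweeping carpets and the size, shape and orientation of a toroidal Universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mask sweeping has revealed faint patterns in the variances of the CMB temperature and of its gradient in simulations of five cubic 3-tori. We derive the ensemble averages of these variances exactly, for every flat torus, every mask and all three Euler angles. For the ordinary and integrated Sachs–Wolfe effects with a power-law spectrum, we prove that the mean squared gradient is singular along the circles-in-the-sky. The singularity is created by dipole subtraction, and its strength does not depend on the integrated effect. Our main result is that, in this model, the gradient carpet determines the size, shape and orientation of the torus uniquely, even if the torus is too large to produce circles. For general transfer functions, the mean normalised gradient $\langle\rho\rangle$ approaches its infinite-space value as $s^{-3-n_s}$ with the side length $s$, and the leading pattern of a cube is a pure hexadecapole. For small cubes with a scale-invariant spectrum, the temperature variance is logarithmic in $s$ and its leading anisotropy is due to the integrated effect.

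## 1. Introduction

The Einstein equations leave several questions about space open: (i) is it finite, (ii) if so, what are its size and shape, and (iii) how is it oriented on our sky? Cosmic topology addresses them mainly through the cosmic microwave background (CMB). The simplest finite model is the flat 3-torus, whose lattice of translations has nine parameters. Each translation shorter than the diameter of the last scattering surface produces a pair of matched circles-in-the-sky (CITS) [1].

Aurich, Buchert, France and Steiner [2] proposed the ratio $\rho=\sigma_1/\sigma_0$ of the rms temperature gradient to the rms temperature as a measure of the size of a cubic torus. Aurich, France and Steiner [3] then rotated a foreground mask through 768 orientations over ensembles of 100 000 maps. The resulting "carpets" show periodic patterns, which they associate with the CITS. They also found that the orientation hardly affects the approximately linear relation between $\rho$ and the side length.

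In a sequel [4] the same authors mapped the pixel variance of their simulations. They showed that the unprocessed ordinary Sachs–Wolfe term has constant variance, and set aside the integrated Sachs–Wolfe (ISW) term. They then modelled the pattern by sums over mirror images of the observer, with the random mode amplitudes replaced by fixed functions of the wave number. These sums are not the ensemble variance. Thus the origin of the carpets, their relation to the CITS and the information they contain have remained open.

We build on several earlier ideas. The CMB covariance of a torus is a standard mode sum [5], and the method of images was developed by Bond, Pogosyan and Souradeep [6]. Hajian and Souradeep [7] found the selection rules for tori. From the lowest Sachs–Wolfe modes they also found that the anisotropy of a large cube begins at multipole four and at fourth order in its inverse size. That dipole subtraction disturbs the matching of circles was noticed in [8]. Convolution over the rotation group is a standard tool for asymmetric beams [9]. The detectability of large tori has been studied numerically with the full covariance matrix [10, 11], whereas our reconstruction uses only a one-point variance.

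The paper is organised as follows. Section 2 expresses the carpets as convolutions. Section 3 gives the exact orbit sums and their singularities on the CITS. Section 4 proves the central result, that a carpet determines the torus. Section 5 derives the dependence on the size for large and small tori.

## 2. Principle of mask sweeping over the full rotation group

Lengths are in units of the distance to last scattering, so that a cube of $L$ Hubble lengths has side $s\simeq L/3.2$. The area element $dn$ of the sphere is normalised to total mass one. The torus is $\mathbb R^3/\Lambda$, with volume $\mathcal V$. Its wave vectors $k\ne0$ satisfy $k\cdot\gamma\in2\pi\mathbb Z$ for all $\gamma\in\Lambda$. The primordial field $\phi$ is homogeneous and Gaussian, with

$$\langle|\phi_k|^2\rangle=P(k)/\mathcal V,\qquad P(k)=2\pi^2A\,k^{n_s-4},\qquad 0<n_s\le1 .$$

After the full-sky monopole and dipole are subtracted, the temperature is

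$$T(n)=\sum_k\phi_k\,\Delta(k,\hat k\cdot n),\qquad \Delta(k,\mu)=\sum_{l\ge2}(2l+1)\,i^l\Delta_l(k)P_l(\mu).\tag{1}$$

The real transfer functions $\Delta_l$ include any beam.

A mask is a probability measure $M$ on the retained sky. For a rotation $g\in SO(3)$ put

$$\sigma_0^2(g)=\int T^2(gn)\,dM(n),\qquad \sigma_1^2(g)=\int|\nabla T|^2(gn)\,dM(n),\qquad \rho=\frac{\sigma_1}{\sigma_0}.$$

While [3] averages $\sigma_i$, we average its square. Since the modes are uncorrelated, the carpets are

$$K_i(g):=\langle\sigma_i^2(g)\rangle=\int V_i(gn)\,dM(n),\tag{2}$$

$$V_0=\frac1{\mathcal V}\sum_kP\,|\Delta|^2,\qquad V_1=\frac1{\mathcal V}\sum_kP\,(1-\mu^2)\,|\partial_\mu\Delta|^2,\qquad \mu=\hat k\cdot n.\tag{3}$$

No random maps are needed to evaluate them.

To invert (2), expand $V_i=\sum v_{Jm}Y_{Jm}$. Write $Y_{Jm}(gn)=\sum_{m'}D^J_{mm'}(g)Y_{Jm'}(n)$ and $M_{Jm}=\int Y_{Jm}\,dM$. Orthogonality of the Wigner matrices gives

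$$(2J+1)\int K_i(g)\,\overline{D^J_{mm'}(g)}\,dg=v_{Jm}M_{Jm'}.\tag{4}$$

Only even $J$ occur, because the wave vectors come in pairs $\pm k$. We call a mask *admissible* if the vector $(M_{Jm})_m$ is nonzero for all but finitely many even $J$. For such a mask, $K_i$ determines $V_i$ up to a polynomial in $n$.

Every mask given by a finite set of $N$ pixel centres $n_a$ is admissible. Indeed, $\sum_m|M_{Jm}|^2$ is a positive multiple of $\sum_{a,b}P_J(n_a\cdot n_b)$. Along even $J$ this sum tends to a limit of at least $N$, since $P_J(\pm1)=1$ and $P_J(x)\to0$ for $|x|<1$.

For a cube, symmetry alone settles the orientation, whatever the transfer functions. Let $F(g)$ be any mean carpet, for example $\langle\rho(g)\rangle$. The rotations $o$ with $F(og)=F(g)$ for all $g$ form a closed subgroup of $SO(3)$ that contains the rotation group of the cube. By the classification of closed subgroups, the only larger one is $SO(3)$ itself. Hence a non-constant carpet has exactly the symmetry of the cube, and its fourfold axes are the axes of the torus.

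## 3. Signature of the circles-in-the-sky

Consider first a contribution $\psi(n)+n\cdot\nabla v(n)$ from the last scattering surface, where $\psi$ and $v$ are obtained from $\phi$ by isotropic transfer functions. Its variance is

$$\langle\psi^2\rangle+2n\cdot\langle\psi\nabla v\rangle+n_in_j\langle\partial_iv\,\partial_jv\rangle .$$

By homogeneity the averages do not depend on position. In a cube the vector vanishes and the tensor is isotropic. So the constancy found in [4] persists when the Doppler term is added. Any anisotropy of $V_0$ must come from other contributions or from the angular filtering of the map.

### 3.1. The exact orbit sums

In sections 3 and 4 we use the large-angle Sachs–Wolfe formula [12],

$$T_{\rm raw}(n)=\phi(n)+\int_0^1h(\chi)\,\phi(\chi n)\,d\chi=:\int\phi(\chi n)\,d\eta(\chi),\tag{5}$$

from which the monopole and dipole are then removed. The ISW weight $h$ is an arbitrary bounded function, so an ISW excess of any size is allowed.

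Smooth $\phi$ with a normalised smooth radial kernel of radius $\epsilon$, and let $V_i^\infty$ be the constant value of $V_i$ in infinite space. The topological signal at full resolution is

$$U_i=\lim_{\epsilon\to0}\,(V_i-V_i^\infty).$$

Put $p=1-n_s$ and $\lambda(x)=(|x|^p-1)/p$, with $\lambda(x)=\ln|x|$ for $p=0$. Up to an irrelevant constant, the Fourier transform of $P$ is

$$\xi(r)=-B\lambda(r),\qquad B=\frac{A\,\Gamma(1-p)\cos(\pi p/2)}{1+p}>0 .$$

Its monopole and dipole over a sphere of radius $b$, seen from a point $x$ with $|x|=r$, are

$$\int\xi(|x-bn'|)\,dn'=F_b(r),\qquad 3\int n'\,\xi(|x-bn'|)\,dn'=x\,G_b(r).$$

With $v=|x-bn'|$ as integration variable, these become the elementary integrals

$$F_b(r)=\frac1{2rb}\int_{|r-b|}^{r+b}\xi(v)\,v\,dv,\qquad G_b(r)=\frac3{4r^3b^2}\int_{|r-b|}^{r+b}(r^2+b^2-v^2)\,\xi(v)\,v\,dv.\tag{6}$$

For a lattice vector $\gamma$ set $t=\gamma\cdot n$, $\gamma_\perp^2=|\gamma|^2-t^2$ and

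$$r_\pm^2=|\gamma|^2\pm2\chi t+\chi^2,\qquad r_0^2=|\gamma|^2+2(\chi-\chi')t+(\chi-\chi')^2.\tag{7}$$

For $0<|\gamma|<2$, the matched circle of $\gamma$ is the zero set of

$$x_\gamma(n)=|n-\gamma|-1 .$$

Distinct vectors have distinct circles. We call the finitely many directions $\gamma/|\gamma|$ with $0<|\gamma|\le2$ the *centres*.

Finally, we call a function *tame* if its increments over a distance $\delta$ are $o(\delta^p)$, locally uniformly. For $n_s=1$ this just means continuous. Smooth functions and $x\lambda(x)$ are tame, but $\lambda(x)$ is not tame at $x=0$.

**Result 1.** *(a) The limits $U_i$ exist in $L^1(S^2)$, and $U_i=\sum_{\gamma\in\Lambda\setminus0}w_i(\gamma;n)$ with*

$$w_0=q_0+\iint\Big\{\xi(r_0)-\sum_\pm\big[F_{\chi'}(r_\pm)+(\chi\pm t)\,G_{\chi'}(r_\pm)\big]\Big\}\,d\eta(\chi)\,d\eta(\chi'),\tag{8}$$

$$w_1=q_1+\iint\Big\{\frac{B\chi\chi'}{r_0^{2-p}}\Big[2-(2-p)\frac{\gamma_\perp^2}{r_0^2}\Big]-\chi\sum_\pm\Big[2G_{\chi'}(r_\pm)+\frac{\gamma_\perp^2}{r_\pm}G'_{\chi'}(r_\pm)\Big]\Big\}\,d\eta(\chi)\,d\eta(\chi').\tag{9}$$

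*Here $q_0$ and $q_1$ are the polynomials of degree at most two in $t$ given by (11).*

*(b) Away from the centres, $U_0-\sum c_0(\gamma)\,x_\gamma^2\lambda(x_\gamma)$ has tame second derivatives, and $U_1-\sum c_1(\gamma)\,x_\gamma\lambda(x_\gamma)$ has tame first derivatives. The sums run over $0<|\gamma|<2$, and*

$$c_0(\gamma)=-\frac{B\,(8-3|\gamma|^2)}{2(2+p)},\qquad c_1(\gamma)=-\frac{3B}4\,|\gamma|^2\,(4-|\gamma|^2).\tag{10}$$

The coefficient $c_1$ is nonzero for every circle and does not contain $h$. Away from the centres, $\nabla U_1$ therefore fails to be tame exactly on the CITS, however strong the ISW effect is.

*Proof of (a).* We have $T=\nu_0\phi$ and $\nabla T=\nu_1\phi$, where

$$\nu_0f=\int f(\chi n)\,d\eta-\iint(1+3n\cdot n')\,f(\chi n')\,d\eta\,dn',$$

$$\nu_1f=(1-nn^{\mathsf T})\Big[\int\chi\,\nabla f(\chi n)\,d\eta-3\iint n'f(\chi n')\,d\eta\,dn'\Big].$$

Apply $\nu_i$ to $\xi(|\gamma+x-y|)$ once in $x$ and once in $y$, taking the scalar product for $i=1$. This gives (8) and (9), with

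$$q_0=\iint(1+3n\cdot n')(1+3n\cdot n'')\,C_\gamma\,dn'dn'',\qquad q_1=9\iint n'\cdot(1-nn^{\mathsf T})n''\,C_\gamma\,dn'dn'',\tag{11}$$

where $C_\gamma=\iint\xi(|\gamma+\chi n'-\chi'n''|)\,d\eta(\chi)\,d\eta(\chi')$. By symmetry about the axis $\gamma$, the $q_i$ depend on $n$ only through $t$. Exchanging $x$ and $y$ shows that $w_i$ is even in $\gamma$.

Both $\nu_0$ and $\nu_1$ annihilate affine functions. In the Taylor expansion of $\xi(|\gamma+x-y|)$ in $(x,y)$, every monomial of degree at most three is affine in $x$ or in $y$, and so drops out. Hence

$$w_i(\gamma;n)=O(|\gamma|^{-3-n_s}).\tag{12}$$

The same argument applies to complex $n$ with $n\cdot n=1$, the distance being continued analytically. On any bounded set of such $n$, the terms with large $|\gamma|$ are holomorphic and obey (12) uniformly.

For $\epsilon>0$, the summand in (3) is $P\,|\nu_ie^{ik\cdot x}|^2$ times the squared transform of the smoothing kernel. It is $O(k^{n_s})$ at the origin and decreases rapidly at infinity. Its Fourier transform is $w_i$, smoothed in $\gamma$ over a radius $2\epsilon$. Both functions are continuous and decay with an exponent larger than three, so Poisson's summation formula applies [13]. The term $\gamma=0$ is $V_i^\infty$.

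For $\gamma\ne0$, $w_i$ is continuous where $\gamma_\perp>0$, and it is $O(1/\gamma_\perp)$ locally uniformly in $\gamma$. For the $r_0$ terms this follows from $\int r_0^{-2}d\chi\le\pi/\gamma_\perp$. For the $r_\pm$ terms it follows from $\int|x-bn'|^{-1}dn'\le1/|x|$ and $r_\pm\ge\gamma_\perp$. Since $1/\gamma_\perp$ is uniformly integrable on the sphere, the smoothing can be removed in $L^1$ term by term. The tail is controlled by (12). ∎

*Proof of (b).* For $|\gamma|>2$ the vector $\gamma+x-y$ never vanishes. By (12) these terms have an analytic sum.

In the remaining terms, $r_0$ and $r_\pm$ are locally bounded away from zero off the centres. The only non-smooth contribution comes from the lower limits in (6). There

$$\int_0^{|x|}\lambda(v)\,v^{j-1}dv=\frac{x^j\,[\lambda(x)-1/j]}{j+p},\qquad j=2,4 .$$

Hence $F_b$ and $G_b$ both have the form $f_1+f_2\,(r-b)^2\lambda(r-b)$, with $f_1,f_2$ smooth in $(r,b)$. For small $b$ they are smooth outright. At $r=b=1$ the coefficient $f_2$ equals $\kappa=B/(4+2p)$ for $F$, and $3\kappa$ for $G$.

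Since $x\lambda'(x)=1+p\lambda(x)$, the second $t$-derivative of the integrand of (8), and the first of (9), have the form

$$f+\sum_\pm f_\pm\,\lambda(r_\pm-\chi')\tag{13}$$

with smooth coefficients.

Take a term that contains at least one factor $h$. It is integrated over $\chi$ or $\chi'$ with bounded density. In either variable, $r_\pm^2-\chi'^2$ is a quadratic with leading coefficient $\pm1$. So the set where $|r_\pm-\chi'|<\tau$ has length $O(\sqrt\tau)$. In particular (13) is uniformly integrable, which justifies differentiation under the integral.

Now change $t$ by $\delta$, and choose $\tau=\sqrt\delta$.

- Outside that set, (13) changes by $O(\delta^{(1+p)/2})=o(\delta^p)$.
- Inside it, the integral changes by $O(\delta^{p+1/4})$ if $p>0$, and by $o(1)$ if $p=0$.

Thus all terms containing $h$ have tame derivatives of the stated order.

There remains the term $\chi=\chi'=1$. On the circle $r_-=1$ we have $t=|\gamma|^2/2$. The singular parts of (8) and (9) there are

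$$-\kappa\,[1+3(1-t)]\,x_\gamma^2\lambda(x_\gamma)\qquad\text{and}\qquad-3\kappa(2+p)\,\gamma_\perp^2\,x_\gamma\lambda(x_\gamma).$$

Terms with a further factor $x_\gamma$ have tame derivatives of the stated order. The $r_+$ term of $-\gamma$ doubles both expressions, which gives (10). ∎

### 3.2. The two sources of anisotropy

The $r_\pm$ terms correlate a pixel with the subtracted monopole and dipole. For $\chi=1$, $r_\pm$ is the distance from the point of last scattering to a mirror observer. This explains why that distance, singled out in [4], enters the variance. The circles appear because the subtracted multipoles are integrals over the whole sky, which contains a second image of the pixel exactly when the pixel lies on a matched circle.

The $r_0$ term correlates a line of sight with its own images. The distribution of $\chi-\chi'$ under $\eta\otimes\eta$ is a unit mass at zero plus the density

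$$\Omega(x)=h(1-|x|)+\int_0^{1-|x|}h(\chi)\,h(\chi+|x|)\,d\chi,\qquad|x|\le1.\tag{14}$$

For $n_s=1$, continuous $h$ and $|\gamma|<1$, the direction-dependent part of this term in (8) is

$$-\frac A2\int\Omega(x)\ln\big[(x+t)^2+\gamma_\perp^2\big]\,dx=\text{const}-\pi A\,\Omega(|\gamma|)\,\gamma_\perp+o(\gamma_\perp),$$

where we used $\int_{\mathbb R}\ln(1+v^{-2})\,dv=2\pi$. So the ISW effect does produce anisotropy, contrary to the assumption made in [4]. It contributes conical points in the directions in which the line of sight runs along a closed geodesic.

## 4. Signature of the size, shape and orientation of the three-torus

In this section "carpet" means the full-resolution signal $\int U_i(gn)\,dM(n)$, which is defined for almost every $g$.

**Result 2.** *Fix $n_s$, $h$ and an admissible mask. If two tori, with lattices $\Lambda,\Lambda'$ and amplitudes $A,A'>0$, have gradient carpets that differ by a constant, then $\Lambda=\Lambda'$ and $A=A'$. No restriction is placed on their sizes. The same holds for the temperature carpets if neither lattice has a vector with $|\gamma|^2=8/3$.*

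*Proof.* Write $w_i=A\,W_i(|\gamma|,t)$ and $a_\gamma=A\mathbf 1_\Lambda(\gamma)-A'\mathbf 1_{\Lambda'}(\gamma)$. Let $S$ be the set of $\gamma\ne0$ with $a_\gamma\ne0$. We suppose that $S$ is not empty and derive a contradiction. By (4) and admissibility, there is a polynomial $Q$ such that, off the centres,

$$\sum_{\gamma\in S}a_\gamma\,W_i(|\gamma|,\gamma\cdot n)=Q(n).\tag{15}$$

*(i) Short vectors.* Suppose some $\gamma\in S$ has $|\gamma|<2$. Choose a point on its circle that is neither a centre nor on another circle. By Result 1(b) the left side of (15) is not smooth there, which is impossible. So $|\gamma|\ge2$ throughout $S$.

*(ii) A single long vector.* Let $|\gamma|\ge2$ and $t_*=|\gamma|^2/2$. We claim that $W_i(|\gamma|,t)$ is holomorphic in the disc $|t|<t_*$ and does not extend holomorphically across $t_*$.

For $|t|<t_*$ and $0<c\le1$,

$$\mathrm{Re}\,(|\gamma|^2\pm2ct+c^2)>1+(1-c)(|\gamma|^2-1-c)\ge1 .$$

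So the square roots $r_0$ and $r_\pm$ of (7) have real part greater than one. By (6), with lower limit $r-b$, the functions $F_b$ and $G_b$ are holomorphic for $\mathrm{Re}\,r>1$ and locally bounded uniformly in $b\le1$. This proves holomorphy in the disc.

Now let $t$ increase to $t_*$ along the real axis. The calculation in Result 1(b) used only that $r_0$ and $r_\pm$ are real and bounded away from zero, so it still applies. With $x=(1+|\gamma|^2-2t)^{1/2}-1$, the singular part of $w_i$ is $\frac12c_i(\gamma)\,x^{2-i}\lambda(x)$. By (10) its coefficient is nonzero, except when $i=1$ and $|\gamma|=2$.

In that last case $\gamma_\perp^2=4x+O(x^2)$. The term $\chi=\chi'=1$ of (9) then has the leading singular part

$$-3\kappa\,[2+4(2+p)]\,x^2\lambda(x),$$

whose coefficient is nonzero. For the terms containing $h$, put $y=2-t$ and note that

$$r_-^2-\chi'^2=2\chi y+(1-\chi)(3-\chi)+1-\chi'^2\ \ge\ y+2-\chi-\chi'\qquad(0\le y\le1).$$

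Their second derivative consists of integrals of type (13), which are tame, and a term bounded by a constant times

$$y\iint(y+2-\chi-\chi')^{p-1}.$$

The measure here has no mass at $\chi=\chi'=1$, so this is $o(y^p)$ by dominated convergence. Hence $\partial_t^2W_1$ equals a nonzero multiple of $\lambda(x)$, plus a constant, plus $o(y^p)$. This excludes a holomorphic extension and proves the claim.

*(iii) Isolating one vector.* Choose a plane through the origin with unit normal $e$. Let $\gamma_\parallel$ be the length of the projection of $\gamma$ on it, and put $\tau_\gamma=|\gamma|^2/(2\gamma_\parallel)$. As a function of $e$,

$$(2\tau_\gamma)^{-2}=\frac{|\gamma|^2-(\gamma\cdot e)^2}{|\gamma|^4}$$

is a polynomial that determines $\gamma$ up to sign. Since $S$ is countable, almost every plane has the following properties:

- it neither contains nor is perpendicular to an element of $S$;
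- the numbers $\tau_\gamma$ are distinct for distinct pairs $\pm\gamma$.

Fix such a plane. Then $\tau_\gamma>|\gamma|/2\ge1$. So the $\tau_\gamma$ have no finite accumulation point, and their minimum is attained by a single pair $\pm\gamma_0$.

Take an orthonormal basis $u_1,u_2$ of the plane, with $u_1$ along the projection of $\gamma_0$. Consider the complex great circle

$$n(z)=u_1\cos z+u_2\sin z .$$

We have $|\gamma\cdot n(z)|\le\gamma_\parallel\cosh(\mathrm{Im}\,z)$. By (ii), the term $\gamma$ of (15) is holomorphic in the strip $\cosh(\mathrm{Im}\,z)<\tau_\gamma$. By (12), the sum over $\gamma\ne\pm\gamma_0$ is holomorphic in a strip strictly wider than that of $\gamma_0$. Moreover $Q(n(z))$ is entire.

Equation (15) holds for real $z$. By the identity theorem, $2a_{\gamma_0}W_i(|\gamma_0|,\gamma_{0\parallel}\cos z)$ therefore extends holomorphically across $z_0=i\,\mathrm{arcosh}\,\tau_{\gamma_0}$. At this point $t=t_*$ and $dt/dz\ne0$. So $W_i(|\gamma_0|,t)$ extends across $t_*$, which contradicts (ii). Hence $S$ is empty. ∎

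Taking $A'=0$ in the proof shows that no torus, however large, has a flat gradient carpet.

If $\Lambda$ is generated by vectors shorter than 2, as are all five tori of [3], then neither $A$ nor $h$ need be known. One deconvolves the gradient carpet by (4) and locates the singular circles. A circle with centre $\hat\gamma$ and angular radius $\theta$ gives the lattice vector $2\cos\theta\,\hat\gamma$.

## 5. The relation between ρ and the size of the torus

### 5.1. Large tori

We return to the general temperature field (1) and treat the true ensemble mean of $\rho$. We assume the following.

- The maps contain the multipoles $2\le l\le l_{\max}$, with $l_{\max}\ge3$, and no nonzero such map vanishes on the retained sky.
- Each $\Delta_l$ is $k^l$ times a smooth function of $k^2$, and is not identically zero.
- Each $\Delta_l$ and each of its derivatives is $O(1/k)$ at infinity.

These conditions allow acoustic, Doppler and ISW terms, and a beam. We write $\Delta_2=\alpha k^2+O(k^4)$.

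**Result 3.** *For the lattice $s\Lambda$, as $s\to\infty$ and uniformly in $g$,*

$$\langle\rho(g)\rangle=\rho_\infty+s^{-3-n_s}\sum_{\gamma\in\Lambda\setminus0}\frac{\Xi(g^{-1}\hat\gamma)}{|\gamma|^{3+n_s}}+O(s^{-5-n_s}).\tag{16}$$

*Here $\rho_\infty$ is the mean in infinite space, and $\Xi=\Xi_0+\Xi_2+\Xi_4$ is a sum of spherical harmonics of degrees 0, 2 and 4 that does not depend on $\Lambda$. For a cube of side $s$ with axes $e_1,e_2,e_3$, the lattice sum equals*

$$Z_0\,\Xi_0+\frac56\,Z_4\sum_{j=1}^3\Xi_4(g^{-1}e_j),\tag{17}$$

*where, with $Y(n)=n_1^4+n_2^4+n_3^4-\frac35$ and sums over $m\in\mathbb Z^3\setminus0$,*

$$Z_0=\sum|m|^{-3-n_s},\qquad Z_4=\sum|m|^{-3-n_s}\,Y(\hat m)>0 .$$

*Proof.* Each entry of the covariance matrix of the harmonic coefficients is a mode sum of a function $|k|^{n_s-4}f(k)$. Here $f$ is smooth, vanishes to order $l+l'$ at the origin and has parity $(-1)^{l+l'}$. Entries with odd $l+l'$ vanish. Only $l=l'=2$ has a Taylor term of degree four, and all other terms have degree at least six.

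A function whose derivatives of order $j$ are $O(|k|^{a-j})$ near the origin, with $a>0$, and integrable at infinity has Fourier transform $O(|x|^{-3-a})$. This follows by splitting the integral smoothly at $|k|\sim1/|x|$ and integrating by parts. With $a=n_s+2$ it bounds everything except the quartic term.

That term describes the quadrupole $\frac{15}2\alpha N_{ij}\,\partial_i\partial_j\phi(0)$, where $N_{ij}=n_in_j-\delta_{ij}/3$. Poisson summation therefore gives

$$\langle T(n)T(n')\rangle-\langle T(n)T(n')\rangle_\infty=\Big(\frac{15\alpha}2\Big)^2N_{ij}N'_{kl}\sum_{\gamma\ne0}(\partial_i\partial_j\partial_k\partial_l\xi)(s\gamma)+O(s^{-5-n_s}).\tag{18}$$

Each summand is $|s\gamma|^{-3-n_s}$ times an even polynomial of degree at most four in $\hat\gamma$.

Rotating the mask by $g$ is equivalent to rotating the lattice by $g^{-1}$. For the unrotated mask, $\rho$ is a bounded function of finitely many Gaussian variables, because $\sigma_0^2$ is positive definite. Its mean is therefore a smooth function of their covariance matrix near the positive definite infinite-space value. Its first-order Taylor expansion, applied to (18), is (16). The quadratic remainder is $O(s^{-6-2n_s})$.

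For a cube, average each harmonic over the cubic group. Degree two averages to zero. A harmonic $f$ of degree four averages to $cY$, and $Y(e_j)=2/5$ gives $c=\frac56\sum_jf(e_j)$. This is (17). Positivity of $Z_4$ is shown in Appendix A. ∎

The exponent in (16) is sharp if $\alpha\ne0$. The isotropic part of (18) lowers the quadrupole power, because

$$\nabla^4\xi=-B\,n_s(1+n_s)(2-n_s)\,r^{-3-n_s}<0 .$$

On the full sky, $\rho^2$ is the power-weighted mean of $l(l+1)$, which strictly decreases with the quadrupole power. So $\Xi_0>0$ there, and $\langle\rho\rangle$ approaches $\rho_\infty$ from above.

The temperature carpet is fully explicit. For $n_s=1$ one has $\nabla^4\xi=-2A/r^4$, and the degree-four part of $(n\cdot\nabla)^4\xi(x)$ is $\frac{384}{35}A\,P_4(\hat x\cdot n)/r^4$. Setting $n'=n$ in (18) gives, for the cube,

$$K_0(g)-K_0^\infty=\frac{10A\alpha^2}{s^4}\Big[-Z_0+225\,Z_4\int Y(gn)\,dM(n)\Big]+O(s^{-6}).$$

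### 5.2. Small tori

**Result 4.** *In the model (5), take $n_s=1$, $h\in C^2[0,1]$ and a mask with Lipschitz density. Let $\overline M(u)$ be the mean of this density on the great circle perpendicular to $u$. For a cube of side $s\to0$, uniformly in $g$,*

$$\frac1A\int U_0(gn)\,dM(n)=\ln s+c+\frac{s\,\Omega(0)}{8\pi}\sum_{m\in\mathbb Z^3\setminus0}\frac{\overline M(g^{-1}\hat m)}{|m|^4}+O(s^2|\ln s|).\tag{19}$$

*The constant $c$ is independent of $s$, $g$ and the mask, and $\Omega(0)=h(1)+\int_0^1h^2\,d\chi$.*

The proof is given in Appendix B. The anisotropy of order $s$ is entirely due to the ISW effect. It measures how much of each great circle perpendicular to a wave vector is left unmasked.

As $\epsilon\to0$, $K_1^\infty$ grows like $\epsilon^{-2}$ while $K_0^\infty$ grows logarithmically. Hence $(K_1^\infty/A)(K_0/K_1-K_0^\infty/K_1^\infty)$ also tends to (19). The ratio of means $K_0/K_1$, an analogue of $\rho^{-2}$, is thus logarithmic in the size. Changing the orientation shifts the inferred $\ln s$ by only $O(s)$. The linear relation of [2, 3] describes the range between this regime and that of (16), and should not be extrapolated to either.

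## 6. Conclusion

The variance carpets are convolutions of the mask with local variance fields that can be computed exactly. In the Sachs–Wolfe model these fields have an anisotropy from the subtraction of the lowest multipoles, which draws the CITS, and another from the ISW effect, which dominates the temperature carpet of small tori. The gradient carpet determines all nine parameters of any flat torus. For general transfer functions, a non-constant carpet fixes the axes of a cube, and (16) gives the dependence of $\langle\rho\rangle$ on size and orientation for large tori.

These statements have two limits. Like the carpets of [3], they concern ensemble averages, so they yield no measurement from the single observed sky. In addition, Results 1, 2 and 4 use the large-angle formula (5) at unlimited resolution. A beam or the physics of recombination will round off the singularities, and we have not estimated the stability of the reconstruction against such effects or against noise.

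## Appendix A. Positivity of the cubic lattice sum

Let $\Theta(\tau)=\sum_{m\ne0}|m|^4Y(\hat m)\,e^{-\pi\tau|m|^2}$. With $a=(7+n_s)/2$,

$$Z_4=\frac{\pi^a}{\Gamma(a)}\int_0^\infty\tau^{a-1}\,\Theta(\tau)\,d\tau .$$

Since $|m|^4Y(\hat m)$ is a harmonic polynomial of degree four, Poisson summation gives $\Theta(1/\tau)=\tau^{11/2}\Theta(\tau)$ [13]. It therefore suffices to show that $\Theta>0$ for $\tau\ge1$, where $q=e^{-\pi\tau}<0.044$.

The first two shells contribute $\frac{12}5q-\frac{24}5q^2>2q$. The shell $|m|^2=j\ge3$ has at most $2(2\sqrt j+1)^2\le15j$ points, and $|Y|\le2/5$. The remaining shells thus contribute at most $6\sum_{j\ge3}j^3q^j<0.4\,q$ in modulus. Hence $\Theta>0$.

## Appendix B. The limit of small tori

For $k=2\pi m/s$, the weight in (3) is $P/\mathcal V=A/(4\pi|m|^3)$. Write $|\Delta|^2=1+(|\Delta|^2-1)$.

With the smoothing included, the first part sums to $A\ln(s/\epsilon)+\text{const}+o(1)$. This follows by comparing the sum with its integral, since the gradient of the summand is $O(|m|^{-4})$ uniformly in $\epsilon$.

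For the second part, let $\omega(\mu)$ be the density of $\mu=\hat k\cdot gn$ under $M$. It has bounded variation and is Lipschitz on $|\mu|\le1/2$, uniformly in $g$ and $\hat k$. Also $\omega(0)=\frac12\overline M(g^{-1}\hat k)$. We have

$$\Delta=E(k\mu)-\int\big[j_0(k\chi)+3i\mu\,j_1(k\chi)\big]\,d\eta,\qquad E(v)=\int e^{iv\chi}d\eta=e^{iv}+O\Big(\frac1{1+|v|}\Big).$$

The subtracted term is affine in $\mu$ with coefficients $O(1/k)$, because $j_0$ and $j_1$ have bounded primitives. After integration against $\omega$, its square and its cross term with $E$ are $O(k^{-2}\ln k)$.

By (14), $|E|^2=1+\widehat\Omega$. Two integrations by parts give $\widehat\Omega(v)=2h(0)\sin v/v+O(v^{-2})$. Together with Fourier inversion at $x=0$, this yields

$$\int_0^v\widehat\Omega=\pi\,\Omega(0)\,\mathrm{sgn}\,v+O\Big(\frac1{1+|v|}\Big).$$

One more integration by parts, now against $\omega$, gives

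$$\int(|\Delta|^2-1)\,\omega\,d\mu=\frac{2\pi\,\Omega(0)\,\omega(0)}k+O(k^{-2}\ln k).$$

Multiplied by $A/(4\pi|m|^3)$, this is absolutely summable, so the smoothing can be removed. The sum gives the last two terms of (19). Subtracting $V_0^\infty$, which does not depend on $s$, $g$ or the mask, turns the first part into $A(\ln s+c)$; the limit exists by Result 1(a). This proves (19).
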